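\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\slie}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title[Nonexistence of closed-form formulas]{Nonexistence of closed-form formulas for matrix spectral factorization, with applications to Toeplitz matrices}
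\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 60G25; secondary 47A68, 15B05, 68Q17.}
\keywords{Prediction error matrix, Wiener--Hopf factorization, Toeplitz matrix, closed-form formula, solvable Lie algebra.}

\begin{abstract}
The Kolmogorov--Szeg\H{o} formula expresses the prediction error of a univariate stationary process through its spectral density. We prove that no such formula exists for the prediction error matrix of a multivariate process. A formula here is any finite composition of smooth pointwise operations and tame linear operators, so that singular integrals, multiple integrals and special functions are all allowed. The only functions of the prediction error matrix that have a formula are the functions of its determinant. More generally, Wiener--Hopf factorization in a complex matrix Lie group has a formula if and only if the Lie algebra is solvable. We give two applications. The first is that the Szeg\H{o}--Widom constant of block Toeplitz determinants has no formula. The second is that, even for scalar symbols, the inverse of the $n\times n$ Toeplitz matrix has no formula of length independent of $n$. The proof combines a Fubini-type theorem for factorization with a rank method from algebraic complexity theory.
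\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\T$ be the unit circle and $\sigma$ its normalized Lebesgue measure. We write $\hat f(j)$ for the Fourier coefficients of a function $f$. For $d\in\N$, let $\mcW_d$ be the set of $C^\infty$ functions $w:\T\to\C^{d\times d}$ with positive definite Hermitian values, and let $\mcW_d^{\R}$ consist of those with real Fourier coefficients. These are spectral densities of $\C^d$-valued and $\R^d$-valued stationary processes $\{X_k\}$, respectively, with autocovariance $\gamma(k)=\hat w(k)$. We put
\[
T_n(w):=(\gamma(s-t))_{1\le s,t\le n},
\]
and denote the $(s,t)$ block of a matrix $A$ by $A^{s,t}$.

Each $w\in\mcW_d$ has factorizations
\begin{equation}
w=hh^*=h_\sharp^*h_\sharp
\label{eq:fact}
\end{equation}
with smooth outer functions $h$ and $h_\sharp$ (see \cite{HL}, \cite{CG}). In the linear prediction of $X_0$ from its whole past, the error matrix and the coefficient of $X_{-1}$ are
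\[
\Sigma(w)=h(0)h(0)^*,\qquad \phi_1(w)=h'(0)h(0)^{-1}.
\]
By the Szeg\H{o}--Widom theorem \cite{W76}, the limit
\[
E(w):=\lim_{n\to\infty}\frac{\det T_n(w)}{(\det\Sigma(w))^n}
\]
exists and is positive.

For $d=1$, all of these objects have classical formulas. With $L:=\log w$, we have
\begin{equation}
\begin{gathered}
\Sigma=\exp\hat L(0),\qquad
h=h_\sharp=\exp\Bigl(\tfrac12\hat L(0)+\sum_{k\ge1}\hat L(k)z^k\Bigr),\\
E=\exp\sum_{k\ge1}k|\hat L(k)|^2 .
\end{gathered}
\label{eq:scalar}
\end{equation}
For $d\ge2$, Wiener and Masani \cite{WM1} and Helson and Lowdenslager \cite{HL} proved that
\begin{equation}
\det\Sigma(w)=\exp\int\log\det w\,d\sigma .
\label{eq:WM}
\end{equation}
For $\Sigma$ itself and for $h$, Wiener and Masani \cite{WM2} obtained infinite series of ever more deeply nested integrals. Whether there is a finite formula like (\ref{eq:scalar}) is a question as old as multivariate prediction theory. It is the positive definite case of the problem of explicit matrix Wiener--Hopf factorization, for which no general solution is known (see the survey \cite{KAMR}).

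The same question arises for a finite past, already when $d=1$. Inoue \cite{I} gave explicit formulas for $T_n(w)^{-1}$ in terms of $h$, $h_\sharp$ and the phase function $h^*h_\sharp^{-1}$. They contain an infinite series whose $k$th term is a $k$-fold iterated sum. He summed this series when $w$ is rational, using matrices whose size grows with the ARMA order. It is natural to ask whether the series can be summed in general, and whether its ingredients can be written down from $w$.

In this paper, we show that the answer to each of these questions is no. We call a map a \emph{closed form} if it is a finite composition of smooth pointwise operations and tame linear operators, acting on functions of finitely many variables (see Section \ref{sec:2}). The formulas (\ref{eq:scalar}) and (\ref{eq:WM}) are closed forms. Our main result (Theorem \ref{thm:main}) states that, for $d\ge2$ and a smooth function $\psi$, locally,
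\begin{equation}
\psi(\Sigma(w))\mbox{ is a closed form in }w
\iff \psi\mbox{ is a function of the determinant.}
\label{eq:only}
\end{equation}
Thus (\ref{eq:WM}) is the only formula of its kind. The obstruction has the same shape as that for algebraic equations: factorization in a complex matrix Lie group is a closed form if and only if the Lie algebra is solvable (Theorem \ref{thm:Lie}). We also find that neither of $h$, $h_\sharp$ is a closed form in the other (Corollary \ref{cor:sharp}).

There are two applications to Toeplitz matrices. The first is that $E(w)$ is not a closed form for $d\ge2$. As noted in \cite{BEV}, no general explicit expression other than an operator determinant has been known for this constant. The second (Theorem \ref{thm:finite}) is that, for $d=1$, the corner entries of $T_n(w)^{-1}$, the finite prediction error, the partial autocorrelation and $\det T_n(w)$ have no closed forms of length independent of $n$. So the infinite series in \cite{I} cannot be avoided.

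The proof compares Taylor coefficients. The $r$th Taylor coefficient of a map $w\mapsto F(w)$ is an $r$-linear form. Evaluating it on test functions and dividing its arguments into two groups, we obtain a matrix. For a closed form, this matrix is extremely close to one of small rank. For $\Sigma$, we can make it contain a large identity matrix. The key to this is a Fubini-type identity (Lemma \ref{lem:Fubini}),
\begin{equation}
\Sigma\bigl(G(z,z^M)\bigr)=\Sigma_{z_1}\bigl(\Sigma_{z_2}\,G(z_1,z_2)\bigr),
\label{eq:Fub}
\end{equation}
which holds to any given Taylor order when $G$ is a trigonometric polynomial and $M$ is large. By (\ref{eq:Fub}), one factorization can imitate arbitrarily many nested ones, and each of these can produce a commutator.

We now describe earlier work. Explicit factorizations are known for special classes, such as rational, triangular and various commutative ones (see \cite{KAMR}), and there are convergent algorithms for general $w$ (see \cite{WM2}, \cite{JLE}). Series expansions of finite predictors and of $T_n(w)^{-1}$ are given and applied in \cite{I}, \cite{IKP}, \cite{IY} and \cite{SRY}. The closest negative results we know come from topological Galois theory \cite{Kh}, which decides when a Fuchsian system is solvable by quadratures. They concern a fixed list of operations, and do not apply once multiple integrals and arbitrary special functions are admitted. We know of no earlier result of the type (\ref{eq:only}).

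The rank method of Section \ref{sec:3} is due to Limaye, Srinivasan and Tavenas \cite{LST}, who built on \cite{NW} to prove lower bounds for algebraic circuits of constant depth. The relative rank, the irrational weights and the array $W$ below are theirs. We give full proofs because we need an approximate version for function spaces. The identity (\ref{eq:Fub}) is related to the lexicographic prediction theory of \cite{HL}. Simulating a computation by nested commutators is an idea from \cite{Ba} and \cite{BC}.

The remaining sections are arranged as follows. Section \ref{sec:2} defines closed forms and states the results. Section \ref{sec:3} treats the Taylor coefficients of a closed form, and Section \ref{sec:4} those of the factorization. In Section \ref{sec:5}, we compare the two and prove Theorems \ref{thm:main} and \ref{thm:Lie}. Section \ref{sec:6} deals with $T_n(w)^{-1}$. Two auxiliary lemmas are proved in the Appendix.

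\section{Closed forms}\label{sec:2}

We work with the spaces $C^\infty(\T^k;\R^m)$, where $k\ge0$ and $\T^0$ is a point. Complex matrices are regarded as real vectors. For $s=0,1,\dots$, put
\[
\|f\|_s:=\sum_{j\in\Z^k}(1+|j|_\infty)^s|\hat f(j)| .
\]
Up to a bounded loss of derivatives, these are the $C^s$ norms. We allow two kinds of steps.

A \emph{linear step} is a real linear map $L:C^\infty(\T^k;\R^m)\to C^\infty(\T^{k'};\R^{m'})$ that is tame, in the sense that, for some $a\in\N$ and constants $C_s$,
\begin{equation}
\|Lf\|_s\le C_s\|f\|_{as+a},\qquad s\ge0 .
\label{eq:tame}
\end{equation}
A \emph{pointwise step} sends $f$ to the function $x\mapsto\Phi(x,f(x))$, where $\Phi$ is an arbitrary smooth $\R^{m'}$-valued function on an open subset of $\T^k\times\R^m$.

A map $F$ is a \emph{closed form} on a set $U$ if some finite composition of steps is defined on $U$ and agrees with $F$ there. Since the functions are vector-valued, earlier results can be carried along as additional components. Hence tuples and compositions of closed forms are closed forms. Neighborhoods are always taken in the $C^\infty$ topology.

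\begin{example}
The following are linear steps:
\begin{itemize}
\item Fourier multipliers of polynomial growth, such as Cauchy integrals, the conjugate function and derivatives;
\item integral operators with smooth kernels, and integration in some of the variables;
\item composition with a smooth map between tori, which includes adding variables and restricting to diagonals;
\item pairing with any distribution, such as integration over a simplex against an integrable weight.
\end{itemize}
Pointwise steps include matrix products, inverses, exponentials and logarithms, simple roots of equations, and every special function away from its singularities. In particular, each partial sum of the Wiener--Masani series is a closed form.
\end{example}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\mcW$ be either $\mcW_d$ or $\mcW_d^{\R}$, and let $w_0\in\mcW$. Then we have the following three assertions.
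\begin{enumerate}
\item[(i)] Let $\psi$ be a smooth real function of a positive definite matrix, the matrix being real if $\mcW=\mcW_d^{\R}$. Then $\psi(\Sigma(w))$ is a closed form on some neighborhood of $w_0$ in $\mcW$ if and only if $\psi$ is a function of the determinant near $\Sigma(w_0)$.
\item[(ii)] $\phi_1(w)$ is not a closed form on any neighborhood of $w_0$ in $\mcW$.
\item[(iii)] $E(w)$ is not a closed form on any neighborhood of $w_0$ in $\mcW$.
\end{enumerate}
\end{theorem}

In particular, there is no closed form for $h$, for $\Sigma$, or for the error $\Sigma_{11}$ in predicting a single component. The same then holds for Geweke's causality measure \cite{Ge} of a bivariate process, which differs from $-\log\Sigma_{11}$ by a closed form. Since $w_0$ is arbitrary, it does not help to distinguish cases, as long as one of the cases covers an open set.

Every matrix function $g$ with $\|g-I\|_0$ small has a unique factorization near the identity of the form
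\begin{equation}
g=g_+g_0g_- ,
\label{eq:WH}
\end{equation}
where $g_0$ is constant, $g_+-I$ has only positive frequencies and $g_--I$ has only negative ones. The factors depend holomorphically on $g$. This follows from the inverse function theorem in the Wiener algebra. For $g=w\in\mcW_d$, we have $g_+=h\,h(0)^{-1}$, whence
\begin{equation}
g_0=\Sigma(w),\qquad \hat g_+(1)=\phi_1(w).
\label{eq:ident}
\end{equation}

\begin{theorem}\label{thm:Lie}
Let $\g$ be a complex Lie subalgebra of $\C^{d\times d}$, and let $g=\exp v$ with $v\in C^\infty(\T;\g)$. Then the following three conditions are equivalent.
\begin{enumerate}
\item[(i)] $\g$ is solvable.
\item[(ii)] $(g_+,g_0,g_-)$ is a closed form in $v$ on a neighborhood of $0$.
\item[(iii)] $g_0$ is a closed form in $v$ on a neighborhood of $0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $d\ge2$. No closed form assigns to every smooth outer function $h$ near $I$ an outer function $h_\sharp$ with $h_\sharp^*h_\sharp=hh^*$. The same holds with the roles of $h$ and $h_\sharp$ exchanged.
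\end{corollary}

We turn to finite Toeplitz matrices. For fixed $n$, Cramer's rule is a closed form for $T_n(w)^{-1}$, so the question is whether one formula serves for all $n$. Let $\mcN\subset\N$ be infinite. For $n\in\mcN$, let $F_n$ be a closed form on a neighborhood of $w=1$ in $\mcW_1^{\R}$, which may depend on $n$. We call the family \emph{uniform} if the number and types of the steps and the dimensions $k,m$ do not depend on $n$, and if the steps grow at most polynomially in $n$. By the latter we mean that, for some $a\in\N$, the linear and pointwise steps satisfy
\begin{equation}
\|Lf\|_s\le C_s\,n^{as+a}\|f\|_{as+a},\qquad
\|\partial^\beta\Phi(\cdot,f^0(\cdot))\|_s\le C_{s,\beta}\,n^{as+\mu_\beta}
\label{eq:unif}
\end{equation}
for all $s$ and $\beta$, with constants independent of $n$. Here $f^0$ is the argument of the step when $w=1$, and $\partial^\beta$ acts on the second variable of $\Phi$.

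The steps may otherwise depend on $n$ in any way. For example, they may use $z^n$, projections onto arbitrary sets of frequencies, and sums over the $n$th roots of unity. Each term of the series in \cite{I} is uniform when $d=1$.

\begin{theorem}\label{thm:finite}
Let $d=1$, and let $\mcN\subset\N$ be infinite. Then none of the three families
\[
\bigl(T_n(w)^{-1}\bigr)^{n,n},\qquad \bigl(T_n(w)^{-1}\bigr)^{1,n},\qquad
-\frac{(T_n(w)^{-1})^{1,n}}{(T_n(w)^{-1})^{n,n}},\qquad n\in\mcN,
\]
is a uniform closed form. Neither is the family $\det T_n(w)$, $n\in\N$.
\end{theorem}

The first quantity is the reciprocal of the prediction error based on $n-1$ observations. The third is the partial autocorrelation at lag $n-1$.

\begin{remark}
These theorems concern finite formulas that are valid on an open set of symbols. They do not exclude infinite processes, such as series of integrals of increasing multiplicity, Fredholm determinants or product integrals. Nor do they exclude formulas for special families, such as ARMA processes of a fixed order.
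\end{remark}

\section{Taylor coefficients of a closed form}\label{sec:3}

From now on, $D\in\N$ is fixed, $r:=2^D$, $[r]:=\{1,\dots,r\}$, and $N:=2^q$ with $q\to\infty$. Implied constants may depend on $D$, but not on $N$ or on the indices $i_l$ below.

A family of numbers is \emph{negligible} if it is $O(N^{-M})$ for every $M$. A family of functions $f$ is negligible if $\|f\|_s$ is negligible for every $s$. It has \emph{growth $b$} if there is $\mu$ such that $\|f\|_s=O(N^{bs+\mu})$ for every $s$. For scalar functions, we have
\[
\|ff'\|_s\le 2^s(\|f\|_s\|f'\|_0+\|f\|_0\|f'\|_s).
\]
Hence products of families of growth $b$ have growth $b$, and the product of such a family with a negligible one is negligible.

Define $\omega_1,\dots,\omega_r$ by $\omega_l:=\sqrt2$ if $\omega_1+\dots+\omega_{l-1}\le0$, and $\omega_l:=-1$ otherwise. All the partial sums then lie in $(-1,\sqrt2\,]$. Let $I_l$ be the set of binary strings of length $\lfloor|\omega_l|q\rfloor$.

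For a nonempty $S\subset[r]$, an \emph{$S$-array} is a complex function $Y$ on $\prod_{l\in S}I_l$. We view it as a matrix whose rows are indexed by the $i_l$ with $\omega_l>0$ and whose columns are indexed by the other $i_l$. Its \emph{relative rank} is
\[
\rho(Y):=\rank Y\cdot\prod_{l\in S}|I_l|^{-1/2}.
\]

\begin{lemma}\label{lem:rank}
The relative rank is subadditive and at most $1$. If $Y$ and $Y'$ are arrays on disjoint sets, then $\rho(YY')=\rho(Y)\rho(Y')$. Every $S$-array satisfies $\rho(Y)=O(N^{-1/(3|S|)})$, uniformly in $Y$.
\end{lemma}

\begin{proof}
The matrix of $YY'$ is a Kronecker product, so only the last assertion needs proof. Suppose that $S$ contains $x$ indices with $\omega_l>0$ and $y$ others. The ratio of the number of rows to the number of columns is $N^{x\sqrt2-y}$ up to a bounded factor. Hence $\rho(Y)=O(N^{-|x\sqrt2-y|/2})$. Moreover,
\[
|x\sqrt2-y|=\frac{|2x^2-y^2|}{x\sqrt2+y}\ge\frac1{\sqrt2\,|S|}.
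\]
Since $2\sqrt2<3$, the lemma follows.
\end{proof}

For $i=(i_1,\dots,i_r)$, form one string by concatenating in order the $i_l$ with $\omega_l>0$, and a second string from the other $i_l$. Let $W(i):=1$ if one of these strings is an initial segment of the other, and $W(i):=0$ otherwise.

\begin{lemma}\label{lem:word}
For large $N$, the following two assertions hold.
\begin{enumerate}
\item[(i)] If $\kappa\ne0$ is a constant and $Y-\kappa W$ is negligible, then $\rho(Y)\ge N^{-1}$.
\item[(ii)] There are $0$--$1$ matrices $P_l(i_l)$, indexed by $\{0,\dots,N^2-1\}$ and with at most one $1$ in each row, such that $W(i)$ is the sum of all the entries of $P_1(i_1)\cdots P_r(i_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $l$, the lengths of the two strings formed from $i_1,\dots,i_l$ differ by at most $\sqrt2q+r\le2q$.

(i) The matrix $W$ contains an identity matrix whose order is the smaller of its two dimensions, and the ratio of these dimensions is at most $N^2$. That order is bounded by a power of $N$, so the corresponding submatrix of $Y$ is invertible for large $N$.

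(ii) Read $i_1,i_2,\dots$ in turn. While the two strings are consistent, it suffices to remember the unmatched tail of the longer one. Its length depends only on $l$ and is at most $2q$, so we encode it by an integer $c$ with $0\le c<N^2$. Let the $(c,c')$ entry of $P_l(i_l)$ be $1$ exactly when reading $i_l$ is consistent with the tail $c$ and leaves the tail $c'$. For $l=1$, only the empty tail $c=0$ is allowed.
\end{proof}

Let $\mcE$ be a real subspace of $C^\infty(\T;\R^m)$, and let $F$ be a complex-valued closed form on a neighborhood of $w_0$ in $\mcE$. For $v_1,\dots,v_r\in\mcE$, put
\[
F^{(r)}[v_1,\dots,v_r]:=\frac{\partial^r}{\partial t_1\cdots\partial t_r}
F\Bigl(w_0+\sum_l t_lv_l\Bigr)\Big|_{t=0}.
\]
We extend $F^{(r)}$ complex multilinearly to $\mcE\otimes\C$.

\begin{proposition}\label{prop:low}
For $F$ as above, there is $D_0$ with the following property. Let $D\ge D_0$. For $l\in[r]$ and $i_l\in I_l$, let $v_{l,i_l}\in\mcE\otimes\C$ be trigonometric polynomials of degree $O(N^{4D+3})$ with $\|v_{l,i_l}\|_0=O(N^2)$. Then there is no constant $\kappa\neq0$ such that
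\begin{equation}
F^{(r)}[v_{1,i_1},\dots,v_{r,i_r}]-\kappa W(i)
\label{eq:forbidden}
\end{equation}
is negligible along an infinite sequence of values of $N$. The same is true for a uniform family $F_n$, if $n=n(N)\le N^{4D+3}$.
\end{proposition}

\begin{proof}
Suppose that the formula has $\ell$ steps, of which $\Delta$ are pointwise, and that all its tori have dimension at most $k$. Let $a$ be a common constant in (\ref{eq:tame}) or (\ref{eq:unif}), and put $b:=4D+3$.

We feed $w_0+\sum t_lv_{l,i_l}$ into the formula. If $f$ is the result after some number of steps, let $f_S$ be its mixed derivative at $t=0$ in the variables $t_l$, $l\in S$. It depends only on the $i_l$ with $l\in S$. Initially, $f_S=0$ for $|S|\ge2$. A linear step replaces $f_S$ by $Lf_S$. For $S\neq\emptyset$, a pointwise step replaces it by
\begin{equation}
\sum_{\{S_1,\dots,S_p\}}\partial^p\Phi(x,f_\emptyset(x))\bigl[f_{S_1}(x),\dots,f_{S_p}(x)\bigr],
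\label{eq:chain}
\end{equation}
where the sum is over the partitions of $S$. These rules remain valid after complexification. The inputs have growth $b$, and each step multiplies the growth by at most $2a$. Hence all the $f_S$ with $S\ne\emptyset$ have growth $b_*:=(2a)^\ell b$.

Next we discretize. Let $\mathcal I$ be trigonometric interpolation of degree $N^{b_*+1}$ in each variable on the uniform grid. The grid has $O(N^\nu)$ points, where $\nu:=k(b_*+1)$. Interpolation fixes the low frequencies and moves each of the others to a lower one. Therefore
\[
\|f-\mathcal If\|_s\le 2N^{-(b_*+1)p}\|f\|_{s+p},\qquad p\in\N ,
\]
so $f-\mathcal If$ is negligible whenever $f$ has growth $b_*$.

For $S\ne\emptyset$, define $\tilde f_S$ by the same recursion as $f_S$, except that $\mathcal I$ is applied after each use of (\ref{eq:chain}). The functions $f_\emptyset$ are left unchanged. By induction over the steps, $f_S-\tilde f_S$ is negligible.

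Put $K:=\Delta\nu+2$, $\theta_0:=2$ and $\theta_j:=3K\theta_{j-1}^2$. We claim that, after $j$ pointwise steps,
\begin{equation}
\rho\bigl(\lambda(\tilde f_S)\bigr)=O(N^{j\nu-K}),\qquad |S|\ge\theta_j,
\label{eq:claim}
\end{equation}
uniformly over all linear functionals $\lambda$. For $j=0$ the array vanishes. A linear step preserves the claim, since it only replaces $\lambda$ by $\lambda\circ L$.

Consider the $j$th pointwise step. The new $\tilde f_S$ is determined linearly by the values of (\ref{eq:chain}) on the grid. Thus $\lambda(\tilde f_S)$ is a linear combination of $O(N^\nu)$ products $Y_1\cdots Y_p$. Here $\{S_1,\dots,S_p\}$ is a partition of $S$, and $Y_u$ is a component of the previous $\tilde f_{S_u}$ at a grid point. We estimate each product by Lemma \ref{lem:rank}. If some $|S_u|\ge\theta_{j-1}$, then its relative rank is $O(N^{(j-1)\nu-K})$ by induction. Otherwise $p\ge\theta_j/\theta_{j-1}=3K\theta_{j-1}$, and each factor has relative rank $O(N^{-1/(3\theta_{j-1})})$, so that the product has relative rank $O(N^{-K})$. Summing, we obtain (\ref{eq:claim}).

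Finally, $\theta_\Delta\le(6K)^{2^\Delta}$, and $K$ is at most $D$ times a constant depending only on $a$, $\ell$ and $k$. Hence $\theta_\Delta\le2^D=r$ for all large $D$. For such $D$, the array $F^{(r)}[v_{1,i_1},\dots,v_{r,i_r}]$ differs negligibly from one of relative rank $O(N^{-2})$. By Lemma \ref{lem:word} (i), (\ref{eq:forbidden}) cannot be negligible.
\end{proof}

\section{Taylor coefficients of the factorization}\label{sec:4}

To compute mixed derivatives, we let $t_1,\dots,t_r$ be commuting variables with $t_l^2=0$, and write $t_S:=\prod_{l\in S}t_l$. Consider
\[
g=I+\sum_{S\neq\emptyset}t_Sg_S,
\]
where the $g_S$ are smooth matrix functions. In (\ref{eq:WH}), the coefficient of $t_S$ on the right is $(g_+)_S+(g_0)_S+(g_-)_S$ plus products of coefficients indexed by proper subsets of $S$. Splitting into positive, zero and negative frequencies, we see by induction that (\ref{eq:WH}) has a unique solution of this form. By uniqueness, its coefficients are the mixed derivatives of the holomorphic factors of Section \ref{sec:2}. We write $\m g:=g_0$.

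If $g$ depends on several variables, we may factor it in one of them and treat the others as parameters. The coefficients of the factors are obtained from the $g_S$ by a bounded number of sums, products and Fourier projections. This has two consequences.
\begin{enumerate}
\item[(a)] If each $g_S$ has degree at most $|S|m$ in every variable, then the same holds for the factors.
\item[(b)] If the $\|g_S\|_0$ are bounded by a power of $N$, then a negligible change in the $g_S$ changes the factors negligibly in the norm $\|\cdot\|_0$.
\end{enumerate}

The next lemma is the precise form of (\ref{eq:Fub}). In it, $\m_j$ denotes $\m$ in the $j$th variable.

\begin{lemma}\label{lem:Fubini}
Let $G=I+\sum_lt_lV_l$, where the $V_l$ are matrix trigonometric polynomials on $\T^k$ of degree at most $m\ge1$ in each variable. Put $M:=3rm$ and
\[
g(z):=G(z,z^M,\dots,z^{M^{k-1}}),\qquad H:=\m_2\cdots\m_kG .
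\]
Then $g_0=H_0$ and $\hat g_+(1)=\hat H_+(1)$.
\end{lemma}

\begin{proof}
We factor $G$ in the last variable, then the middle factor in the preceding variable, and so on. This gives
\[
G=G_+^{(k)}\cdots G_+^{(2)}\,H_+H_0H_-\,G_-^{(2)}\cdots G_-^{(k)},
\]
where $G_\pm^{(j)}$ depends on the first $j$ variables. By (a), a frequency $(n_1,\dots,n_j)$ of $G_+^{(j)}-I$ has $n_j\ge1$ and $|n_u|\le rm$ for all $u$. For $j\ge2$, the substitution turns it into a frequency that is at least
\[
M^{j-1}-2rmM^{j-2}\ge rm\ge2 .
\]
Likewise, $G_-^{(j)}-I$ acquires only negative frequencies. By uniqueness, the substitution therefore yields the factorization (\ref{eq:WH}) of $g$. Only $H_+$ contributes to $\hat g_+(1)$.
\end{proof}

Fix two disjoint closed arcs $\Gamma_L,\Gamma_R\subset\T$.

\begin{lemma}\label{lem:comm}
There are smooth scalar functions $e_L$ and $e_R$, supported in the interiors of $\Gamma_L$ and $\Gamma_R$, with the following property. For all matrices $A,B$ and all disjoint nonempty sets $S,S'\subset[r]$,
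\[
\m\bigl(I+t_Se_LA+t_{S'}e_RB\bigr)=I+t_St_{S'}[A,B].
\]
\end{lemma}

\begin{proof}
In this proof, $f^{+}$ and $f^{-}$ are the parts of a function $f$ with positive and negative frequencies. Take a real function $e_L\neq0$ with mean zero and the required support. By the uniqueness theorem for $H^2$, the function $e_L^+$ is not constant on any arc. Hence there is $e_R$, with mean zero and the required support, such that $\int e_L^+e_R^-\,d\sigma=\int e_L^+e_R\,d\sigma=-1$. Since $e_Le_R=0$, we also have $\int e_R^+e_L^-\,d\sigma=1$.

In (\ref{eq:WH}), the first-order terms of $g_0$ vanish, and those of $g_\pm$ are $t_Se_L^\pm A+t_{S'}e_R^\pm B$. Taking the mean of the coefficient of $t_St_{S'}$, we get
\[
(g_0)_{S\cup S'}=-\int(e_L^+e_R^-AB+e_R^+e_L^-BA)\,d\sigma=[A,B]. \qedhere
\]
\end{proof}

We use the dyadic intervals in $[r]$. The set $[r]$ has level $0$. An interval $J$ of level $j-1$ has left and right halves $J_L$ and $J_R$ of level $j$, and the singletons have level $D$. Given $A_1,\dots,A_r$ in a Lie algebra $\g$, put
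\[
A_{\{l\}}:=A_l,\qquad A_J:=[A_{J_L},A_{J_R}].
\]
We call $A_{[r]}$ a \emph{commutator of depth $D$}. These elements span the $D$th derived algebra of $\g$.

To handle real processes, we let $\tau$ be one of the three maps
\[
\tau A=0,\qquad \tau A=A^\top,\qquad
\tau A=\begin{pmatrix}A_{11}&-A_{21}\\-A_{12}&A_{22}\end{pmatrix}\quad(d=2).
\]
The last two are involutive anti-automorphisms.

\begin{proposition}\label{prop:high}
Let $A$ be a commutator of depth $D$ in $\g$. There are constants $\kappa_0>0$ and $\kappa_1$ with $\re\kappa_1>0$, independent of $A$, and $(\g+\tau\g)$-valued trigonometric polynomials $v_{l,i_l}$ on $\T$, for which the following three assertions hold.
\begin{enumerate}
\item[(i)] Each $v_{l,i_l}$ has degree $O(N^{4D+2})$ and $\|v_{l,i_l}\|_0=O(N^2)$. If $\tau\ne0$, then $v_{l,i_l}(\bar z)=\tau v_{l,i_l}(z)$.
\item[(ii)] For $l\ne l'$, the product of any entry of $v_{l,i_l}$ and any entry of $v_{l',i_{l'}}$ is negligible.
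\item[(iii)] Let $g=I+\sum t_lv_{l,i_l}$ or $g=\exp\sum t_lv_{l,i_l}$. Then, up to negligible terms,
\[
g_0=I+t_{[r]}W(i)\,\kappa_0(A+\tau A),\qquad
\hat g_+(1)=t_{[r]}W(i)\,(\kappa_1A+\bar\kappa_1\tau A).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=A_{[r]}$ as above. We first construct smooth functions of the variable $\zeta=(x_1,y_1,\dots,x_D,y_D)\in\T^{2D}$.

Each $l<r$ is the last element of $J_L$ for exactly one dyadic interval $J$. If $J$ has level $j-1$, put $\xi_l:=x_j$. Put also $\xi_0=\xi_r:=1$. For a dyadic interval $J=\{l',\dots,l''\}$, define
\[
p_J:=\sum_{c,c'}\bigl(P_{l'}(i_{l'})\cdots P_{l''}(i_{l''})\bigr)_{c,c'}\,\xi_{l'-1}^{-c}\,\xi_{l''}^{c'},
\]
with the matrices $P_l$ of Lemma \ref{lem:word}. If $J$ has level $j-1$, then $\xi_{l'-1}$ and $\xi_{l''}$ lie in $\{1,x_1,\dots,x_{j-1}\}$, while the variable between $J_L$ and $J_R$ is $x_j$. Hence
\begin{equation}
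\int p_{J_L}\,p_{J_R}\,\sigma(dx_j)=p_J,\qquad p_{[r]}=W(i).
\label{eq:pJ}
\end{equation}

Choose smooth functions $\chi_L$ and $\chi_R$, supported in $\Gamma_L$ and $\Gamma_R$, that equal $1$ on the supports of $e_L$ and $e_R$, respectively. Given $l$ and $j\in\{1,\dots,D\}$, let $J$ be the interval of level $j-1$ containing $l$, and put
\[
u_{l,j}:=
\begin{cases}
e_L&\mbox{if $l$ is the last element of $J_L$},\\
\chi_L&\mbox{if $l$ is another element of $J_L$},\\
e_R&\mbox{if $l$ is the first element of $J_R$},\\
\chi_R&\mbox{if $l$ is another element of $J_R$}.
\end{cases}
\]
For $J$ of level $j$, put $U_J:=\prod_{l\in J}\prod_{j'\le j}u_{l,j'}(y_{j'})$. The support of $U_J$ lies in the product of arcs that records the left and right turns leading to $J$. So distinct intervals of the same level give disjoint supports. Define
\[
V_l:=A_l\,p_{\{l\}}\,U_{\{l\}} .
\]
Among the indices, this depends only on $i_l$.

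We claim that applying $\m$ to $I+\sum t_lV_l$ successively in $y_D,x_D,\dots,y_{j+1},x_{j+1}$ gives
\begin{equation}
I+\sum_{J\ \mathrm{of\ level}\ j}t_JA_J\,p_J\,U_J .
\label{eq:level}
\end{equation}
This is trivial for $j=D$. Assume it for some $j\ge1$, and fix all the remaining variables except $y_j$. Then the halves of at most one interval $J$ of level $j-1$ contribute, and (\ref{eq:level}) has the form
\[
I+t_{J_L}\,c_L\,p_{J_L}\,e_L(y_j)A_{J_L}+t_{J_R}\,c_R\,p_{J_R}\,e_R(y_j)A_{J_R},
\]
with scalars satisfying $c_Lc_R=U_J$. By Lemma \ref{lem:comm}, applying $\m$ in $y_j$ gives $I+t_JA_Jp_{J_L}p_{J_R}U_J$. Since $t_J^2=0$, applying $\m$ in $x_j$ simply averages the last term. By (\ref{eq:pJ}), this proves the claim for $j-1$. For $j=0$, the result is $I+t_{[r]}W(i)A$.

We now add one more variable $x_0$. Take a smooth $\chi\ge0$, not identically zero, that is supported in the open first quadrant of $\T$. Put
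\[
V_l'(x_0,\zeta):=\chi(x_0)V_l(\zeta)+\chi(\bar x_0)\,\tau V_l(\bar\zeta),
\]
where $\bar\zeta$ is the coordinatewise conjugate. For each $x_0$, at most one of the two terms is present. If $\tau\neq0$, the map $G(\zeta)\mapsto\tau G(\bar\zeta)$ reverses both products and frequencies, so it commutes with $\m$ in each variable. Hence applying $\m$ to $I+\sum t_lV_l'$ in the variables of $\zeta$, from last to first, gives
\[
H(x_0)=I+t_{[r]}W(i)\bigl\{\chi(x_0)^rA+\chi(\bar x_0)^r\tau A\bigr\}.
\]
Thus $H_0$ and $\hat H_+(1)$ have exactly the values stated in (iii), with $\kappa_0:=\int\chi^r\,d\sigma$ and $\kappa_1:=\int\chi^r\,\bar x_0\,d\sigma$.

Finally, let $V_l''$ be the Fourier partial sum of $V_l'$ of degree $N^2$ in each variable. The function $p_{\{l\}}$ has degree less than $N^2$ and $\|p_{\{l\}}\|_0\le N^2$, while the other factors are fixed smooth functions. So $V_l'-V_l''$ is negligible. Put
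\[
v_{l,i_l}(z):=V_l''(z,z^M,\dots,z^{M^{2D}}),\qquad M:=3rN^2 .
\]
Then (i) is clear, and (ii) holds because the $V_l'$ have disjoint supports. For $g=I+\sum t_lv_{l,i_l}$, assertion (iii) follows from Lemma \ref{lem:Fubini} and (b). By (ii), the exponential differs negligibly from this $g$, so (b) gives the other case.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:Lie}}\label{sec:5}

We need two auxiliary results of a classical nature. The first is a special case of Widom's variational formula \cite{W74}, and the second is the familiar factorization of triangular matrix functions.

\begin{lemma}\label{lem:Widom}
Let $w\in\mcW_d$, $B\in\C^{d\times d}$ and $w_s(z):=e^{s\bar zB^*}w(z)e^{szB}$ for $s\in\R$. Then
\[
\frac{d}{ds}\log E(w_s)\Big|_{s=0}=2\re\tr\bigl(B\,\phi_1(w)^*\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:tri}
For smooth upper triangular $g$ near $I$, the factors in (\ref{eq:WH}) are closed forms in $g$. The same holds for lower triangular $g$.
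\end{lemma}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h^0$ be the outer factor of $w_0$ for which $c:=h^0(0)$ is positive definite. It has real Fourier coefficients if $w_0$ does. The map $u\mapsto h^0u(h^0)^*$ is a linear step that sends a neighborhood of $I$ in $\mcW$ onto a neighborhood of $w_0$. Moreover,
\[
\Sigma(h^0u(h^0)^*)=c\,\Sigma(u)\,c^*,\qquad
\phi_1(h^0u(h^0)^*)=\phi_1(w_0)+c\,\phi_1(u)\,c^{-1}.
\]
So, in (i) and (ii), we may move the base point to $I$.

Let $\mcE$ be the real space of differences of elements of $\mcW$. If $\mcW=\mcW_d$, then $\mcE\otimes\C$ consists of all smooth matrix functions, and we take $\tau=0$. If $\mcW=\mcW_d^\R$, then it consists of those with $v(\bar z)=v(z)^\top$, and we take $\tau A=A^\top$. In either case, the test functions of Proposition \ref{prop:high} for $\g=\slie_d(\C)$ lie in $\mcE\otimes\C$. By (\ref{eq:ident}), the complexified Taylor coefficients of $\Sigma$ and $\phi_1$ are those of $g_0$ and $\hat g_+(1)$. Since $d\ge2$, the commutators of any given depth span $\slie_d(\C)$.

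(i) The ``if'' part is (\ref{eq:WM}). Conversely, suppose that $F=\psi\circ\Sigma$ is a closed form near $I$, and that the differential $\psi'(I)$ is not a multiple of the trace. Extend $\psi'(I)$ complex linearly. Then $A\mapsto\psi'(I)[A+\tau A]$ is a nonzero functional on $\slie_d(\C)$.

Choose $D\ge D_0$ as in Proposition \ref{prop:low}, and a commutator $A$ of depth $D$ on which this functional does not vanish. By Proposition \ref{prop:high} (iii) and the chain rule,
\[
F^{(r)}[v_{1,i_1},\dots,v_{r,i_r}]=\kappa_0\,\psi'(I)[A+\tau A]\;W(i)
\]
up to negligible terms. This contradicts Proposition \ref{prop:low}.

Returning to a general base point, we conclude that $\psi'$ is a multiple of the differential of $\det$ at $\Sigma(w)$, for every $w$ near $w_0$. These matrices fill a neighborhood of $\Sigma(w_0)$, because $\Sigma(BwB^*)=B\Sigma(w)B^*$ for constant $B$. Since $\det$ is a submersion there, $\psi$ is locally a function of $\det$.

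(ii) Suppose that $F=(\phi_1)_{11}$ is a closed form near $I$. Choose $D\ge D_0$ and a commutator $A$ of depth $D$ with $A_{11}\ne0$. The $(1,1)$ entry of $\kappa_1A+\bar\kappa_1\tau A$ is $\kappa_1A_{11}$ or $2(\re\kappa_1)A_{11}$, and so is nonzero. Propositions \ref{prop:high} and \ref{prop:low} are again in contradiction.

(iii) Suppose that $E$, hence $\log E$, is a closed form near $w_0$. Its derivative in the direction $\bar zB^*w+wzB$ is then a closed form in $w$. Indeed, we carry along the variation $\dot f$ of each intermediate function $f$, which a step sends to $L\dot f$ or to $\partial\Phi(\cdot,f)\dot f$. Let $B$ run over a basis of the real space $\C^{d\times d}$, or of $\R^{d\times d}$ if $\mcW=\mcW_d^\R$. By Lemma \ref{lem:Widom}, $\phi_1$ is a closed form near $w_0$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
If $\g$ is solvable, then it is conjugate to an algebra of upper triangular matrices by Lie's theorem. So (ii) follows from Lemma \ref{lem:tri}. Clearly (ii) implies (iii).

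Assume (iii), and suppose that $\g$ is not solvable. Choose $D$ so large that Proposition \ref{prop:low} applies to every entry of $g_0$, with $\mcE=C^\infty(\T;\g)$. There is a nonzero commutator $A$ of depth $D$ in $\g$. Apply Proposition \ref{prop:high} with $\tau=0$, so that the test functions lie in $\mcE$ itself. Any entry for which $A$ is nonzero then contradicts Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Transposition exchanges the two factorizations in (\ref{eq:fact}). So it suffices to exclude a closed form that sends each smooth outer $k$ near $I$ to an outer $k'$ with $k'k'^*=k^*k$. Suppose that there is one.

For $w\in\mcW_d$ near $I$, let $w=CC^*$ be the pointwise Cholesky decomposition. By Lemma \ref{lem:tri}, the factors of $C=C_+C_0C_-$ are closed forms in $w$. Put $k:=(C_0C_-)^*$, which is outer and near $I$. Then
\[
w=C_+k^*kC_+^*=(C_+k')(C_+k')^* .
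\]
Hence $\Sigma(w)=k'(0)k'(0)^*$ is a closed form in $w$, contrary to Theorem \ref{thm:main} (i).
\end{proof}

\section{Inverses of Toeplitz matrices}\label{sec:6}

In this section, we prove Theorem \ref{thm:finite}. Finite Toeplitz systems are known to be linked with $2\times2$ factorization problems. We use this link to show that a scalar system can imitate the factorization of any $SL_2$-valued symbol. We keep the variables $t_l$ of Section \ref{sec:4}.

\begin{lemma}\label{lem:sim}
Let $g=\exp\sum t_lv_l$, where the $v_l$ are $\slie_2(\C)$-valued trigonometric polynomials of degree at most $m$. Let $n>rm+1$, and put
\begin{equation}
w:=\frac{1+z^ng_{12}-z^{-n}g_{21}}{g_{22}}.
\label{eq:wsim}
\end{equation}
Then
\[
\bigl(T_n(w)^{-1}\bigr)^{n,n}=(g_0^{-1})_{11},\qquad
\bigl(T_n(w)^{-1}\bigr)^{1,n}=\hat g_+(1)_{21}.
\]
\end{lemma}

\begin{proof}
Let $(x,y)^\top$ be the first column of $g_-^{-1}g_0^{-1}$, and $(1+\xi,\eta)^\top$ that of $g_+$. Then $x$ and $y$ have only nonpositive frequencies, while $\xi$ and $\eta$ have only positive ones. By (a), these functions, the entries of $g$, the function $1/g_{22}$ and all their products have degree at most $rm$.

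From $g(x,y)^\top=(1+\xi,\eta)^\top$ and $\det g=1$, we obtain
\[
\frac{x+g_{12}\eta}{g_{22}}=1+\xi,\qquad \frac{\eta-g_{21}x}{g_{22}}=y .
\]
Put $Q:=x+z^{-n}\eta$. Its frequencies lie in $\{1-n,\dots,0\}$, and
\[
wQ=1+\xi+z^{-n}y+z^n\frac{g_{12}x}{g_{22}}-z^{-2n}\frac{g_{21}\eta}{g_{22}} .
\]
No term on the right, other than $1$, has a frequency in $\{1-n,\dots,0\}$. This means that $(\hat Q(s-n))_{s=1}^n$ is the last column of $T_n(w)^{-1}$. Since $\hat Q(0)=\hat x(0)=(g_0^{-1})_{11}$ and $\hat Q(1-n)=\hat\eta(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that one of the three families is uniform, and choose $D\ge D_0$ as in Proposition \ref{prop:low}. Take $\g=\slie_2(\C)$ and the third choice of $\tau$. Let $v_l=v_{l,i_l}$ be the test functions of Proposition \ref{prop:high}, for a commutator $A$ to be chosen below.

For each large $n\in\mcN$, let $N$ be the least power of $2$ with $n\le N^{4D+3}$. Then $n>(N/2)^{4D+3}$, while the $v_l$ have degree $O(N^{4D+2})$. So Lemma \ref{lem:sim} applies.

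By Proposition \ref{prop:high} (ii), the function $w$ in (\ref{eq:wsim}) differs negligibly from $1+\sum t_lu_l$, where
\[
u_l:=-(v_l)_{22}+z^n(v_l)_{12}-z^{-n}(v_l)_{21}.
\]
The symmetry $v_l(\bar z)=\tau v_l(z)$ gives $u_l(\bar z)=u_l(z)$. Thus $u_l$ is a complex combination of real even functions, which are the directions available in $\mcW_1^\R$. It has degree $O(N^{4D+3})$, and $\|u_l\|_0=O(N^2)$.

The matrix $T_n(w)^{-1}$ is given by a finite Neumann series, and $\|T_n(f)\|\le\|f\|_0$. Hence replacing $w$ by $1+\sum t_lu_l$ changes $T_n(w)^{-1}$ negligibly. After this replacement, Lemma \ref{lem:sim} and Proposition \ref{prop:high} (iii) give, up to negligible terms,
\begin{align*}
\bigl(T_n(w)^{-1}\bigr)^{n,n}&=1-2\kappa_0A_{11}\,W(i)\,t_{[r]},\\
\bigl(T_n(w)^{-1}\bigr)^{1,n}&=(\kappa_1A_{21}-\bar\kappa_1A_{12})\,W(i)\,t_{[r]} .
\end{align*}
Since $t_{[r]}^2=0$, the third family equals the negative of the second to the same accuracy.

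Both $A_{11}$ and $\kappa_1A_{21}-\bar\kappa_1A_{12}$ are nonzero functionals on $\slie_2(\C)$. We may therefore choose a commutator $A$ of depth $D$ on which the relevant one does not vanish. This contradicts Proposition \ref{prop:low}.

Finally, if $\det T_n(w)$, $n\in\N$, were uniform, then so would be $(T_n(w)^{-1})^{n,n}=\det T_{n-1}(w)/\det T_n(w)$, $n\ge2$, which we have just excluded.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:Widom} and \ref{lem:tri}}

\begin{proof}[Proof of Lemma \ref{lem:Widom}]
Let $\sum_{k=1}^n\phi_{n,k}(w)X_{n+1-k}$ be the best linear predictor of $X_{n+1}$ from $X_1,\dots,X_n$. For $t<n$, the $t$th block column of $T_n(zw)$ is the $(t+1)$st block column of $T_n(w)$. Its last block column is $(\gamma(j-n-1))_{j=1}^n$, and the Yule--Walker equations give
\[
\gamma(j-n-1)=\sum_{t=1}^n\gamma(j-t)\,\phi_{n,n+1-t}(w)^*,\qquad j=1,\dots,n.
\]
Hence the diagonal blocks of $T_n(w)^{-1}T_n(zw)$ vanish, except for the last one, which is $\phi_{n,1}(w)^*$. Since $\partial_sw_s=\bar zB^*w_s+w_szB$, it follows that
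\[
\frac d{ds}\log\det T_n(w_s)=2\re\tr\bigl(B\,\phi_{n,1}(w_s)^*\bigr).
\]

By (\ref{eq:WM}), $\det\Sigma(w_s)$ does not depend on $s$. For bounded $s$, the $w_s$ are uniformly bounded above and below. So $\phi_{n,1}(w_s)$ is uniformly bounded, and it converges to $\phi_1(w_s)$ as $n\to\infty$. Integrating in $s$ and letting $n\to\infty$, we obtain
\[
\log E(w_s)-\log E(w)=\int_0^s2\re\tr\bigl(B\,\phi_1(w_u)^*\bigr)\,du .
\]
The integrand is continuous, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tri}]
Let $\delta$ be the diagonal part of $g$. We factor it as $\delta=\delta_+\delta_0\delta_-$ by splitting the Fourier series of $\log\delta$. Then $g':=\delta_+^{-1}g\,(\delta_0\delta_-)^{-1}$ has the form $I+e$, where $e$ is strictly triangular.

Let $\Pi$ be the projection onto nonpositive frequencies. The operator $R:Y\mapsto-\Pi(eY)$ satisfies $R^d=0$. Hence $Y:=\sum_{j<d}R^jI$ is a closed form and satisfies $\Pi(g'Y)=I$. It is unipotent with only nonpositive frequencies, and so is its inverse. Therefore
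\[
g_+=\delta_+g'Y,\qquad g_0g_-=Y^{-1}\delta_0\delta_- ,
\]
and $g_0$ is the mean of the last function. All three factors are thus closed forms.
\end{proof}

\end{document}
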